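\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand\R{{\mathbf R}}
\newcommand\C{{\mathbf C}}
\newcommand\Z{{\mathbf Z}}
\renewcommand\P{{\mathbf P}}
\newcommand\E{{\mathbf E}}
\newcommand\one{{\mathbf 1}}
\newcommand\row{{\mathbf r}}
\newcommand\col{{\mathbf c}}
\newcommand\T{{\mathsf T}}
\newcommand\ep{\epsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The elliptic law for arbitrary pairs}
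\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spectrum of a complex random matrix whose pairs of mirrored entries are i.i.d.\ with finite variance obeys the elliptic law almost surely, whatever the joint distribution of a pair. This was conjectured by Nguyen and O'Rourke. For convergence in probability, identical distribution can be replaced by Lindeberg's condition. In both settings the spectrum remains universal under deterministic perturbations of any rank.
\end{abstract}

\maketitle

\section{Introduction}

For an $n\times n$ matrix $A$ with eigenvalues $\lambda_1(A),\dots,\lambda_n(A)$, the probability measure
$$\mu_A:=\frac1n\sum_{i=1}^n\delta_{\lambda_i(A)}$$
is called its empirical spectral distribution (ESD). For a Hermitian random matrix with i.i.d.\ entries above the diagonal, the normalized ESD tends to the semi-circular law. When all entries are i.i.d., it tends to the circular law \cite{TV}. Both statements need only a finite variance. The elliptic law, proposed by Girko \cite{G}, connects them by allowing the entries $x_{ij}$ and $x_{ji}$ to be correlated.

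\begin{definition}[Condition {\bf C0}]
Let $\xi_1,\xi_2$ be complex random variables, possibly dependent, with mean zero and variance one. The upper left corners $X_n=(x_{ij})_{i,j\le n}$ of an infinite array satisfy condition {\bf C0} with atom variables $(\xi_1,\xi_2)$ if the pairs $(x_{ij},x_{ji})$, $i<j$, are copies of $(\xi_1,\xi_2)$, the $x_{ii}$ are copies of a centered variable of finite variance, and all these pairs and diagonal entries are independent.
\end{definition}

For complex $\rho$ with $|\rho|\le1$, let $\mu_\rho$ be the law of $w+\rho\bar w$, where $w$ is uniform on the unit disc. If $|\rho|<1$, this is the uniform measure on the ellipse with semi-axes $1\pm|\rho|$ whose major axis makes the angle $\frac12\arg\rho$ with the real line. If $|\rho|=1$, it is a rotated semi-circular law. Throughout, $F_n$ denotes a deterministic $n\times n$ matrix whose Hilbert--Schmidt norm satisfies
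\begin{equation}\label{eq:F}
\sup_n n^{-2}\|F_n\|_2^2<\infty .
\end{equation}

Naumov \cite{N} proved the elliptic law for real entries with four moments. Nguyen and O'Rourke reduced this to two moments and admitted a two-parameter family of complex covariance structures.

\begin{theorem}[Nguyen--O'Rourke {\cite[Theorems 1.5 and 1.8]{NO}}]\label{thm:NO}
Let $X_n$ satisfy {\bf C0}, and let $0\le u\le1$ and $-1<\rho<1$. Suppose that the real and imaginary parts of the vector $(\xi_1,\xi_2)$ are uncorrelated and have covariance matrices
$$u\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix}\qquad\text{and}\qquad(1-u)\begin{pmatrix}1&-\rho\\ -\rho&1\end{pmatrix}.$$
If $\rank F_n=o(n)$, then the ESD of $\frac1{\sqrt n}(X_n+F_n)$ converges almost surely to $\mu_\rho$.
\end{theorem}

They conjectured that it is enough to assume $\E[\xi_1\xi_2]=\rho$ for a complex $\rho$ with $|\rho|<1$. Our first result confirms this, and includes the boundary.

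\begin{theorem}[Elliptic law for arbitrary pairs]\label{thm:as}
Let $X_n$ satisfy {\bf C0} with any atom variables, and put $\rho=\E[\xi_1\xi_2]$. If $\rank F_n=o(n)$, then the ESD of $\frac1{\sqrt n}(X_n+F_n)$ converges almost surely to $\mu_\rho$.
\end{theorem}

The proof in \cite{NO} needs the ratio $\xi_1/\xi_2$ to be non-constant. Theorem \ref{thm:as} does not, and so it covers complex symmetric and complex skew-symmetric matrices. The latter are singular in every odd dimension. Hence no least singular value bound that is uniform over all shifts, such as \cite[Theorem 1.9]{NO}, can hold in this generality.

For Hermitian matrices, Pastur \cite{P} showed that identical distribution can be replaced by Lindeberg's condition. We prove the same for the elliptic law.

\begin{definition}[Condition {\bf C1}]
The random matrices $X_n=(x_{ij})_{i,j\le n}$, whose entries may depend on $n$, satisfy condition {\bf C1} if the following hold for some constant $\kappa>0$.
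\begin{enumerate}[(i)]
\item (Independence) The pairs $(x_{ij},x_{ji})$, $i<j$, and the diagonal entries are independent.
\item (Moments) All entries have mean zero and variance at most $1/\kappa$, and the off-diagonal entries have variance at least $\kappa$.
\item (Lindeberg) For every $h>0$, \ $n^{-2}\sum_{i\ne j}\E|x_{ij}|^2\one_{\{|x_{ij}|>h\sqrt n\}}\to0$.
\end{enumerate}
\end{definition}

\begin{theorem}[Elliptic law under Lindeberg's condition]\label{thm:lind}
Let $X_n$ satisfy {\bf C1}, with $\E|x_{ij}|^2=1$ and $\E[x_{ij}x_{ji}]=\rho+o(1)$ uniformly in $i\ne j$. If $\rank F_n=o(n)$, then the ESD of $\frac1{\sqrt n}(X_n+F_n)$ converges in probability to $\mu_\rho$.
\end{theorem}

The closest earlier results are the following. G\"otze, Naumov and Tikhomirov \cite{GNT} treated real entries whose squares are uniformly integrable, a hypothesis that excludes sparse matrices. Carpenter and O'Rourke \cite{CO} obtained an elliptic law in probability for Bernoulli sparsifications of elliptic matrices. Han and Song \cite{HS} allow very general variance profiles, which we do not, but they assume bounded densities, $\E|\xi_1\xi_2|^2<\infty$, $|\rho|<1$ and $|\E\xi_1\bar\xi_2|<1$. For independent entries, the sparse circular law is due to Rudelson and Tikhomirov \cite{RT} and to Sah, Sahasrabudhe and Sawhney \cite{SSS}, and Lindeberg's condition is treated by Bai and Hu \cite{BH}. The next consequence of Theorem \ref{thm:lind}, which overlaps with \cite{CO}, shows that the theorem reaches the exact sparsity threshold.

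\begin{corollary}\label{cor:sparse}
Let $X_n$ satisfy {\bf C0} with any atom variables, and put $\rho=\E[\xi_1\xi_2]$. Let $\delta_{ij}=\delta_{ji}$, $i\le j$, be i.i.d.\ Bernoulli variables of mean $p_n>0$, independent of $X_n$. The ESD of $(np_n)^{-1/2}(\delta_{ij}x_{ij})$ converges in probability to $\mu_\rho$ if and only if $np_n\to\infty$.
\end{corollary}

Theorems \ref{thm:as} and \ref{thm:lind} come from a universality principle in which the rank of $F_n$ is unrestricted. For i.i.d.\ entries this principle is due to Tao and Vu \cite{TV}, and Wood \cite{W} extended it to polynomial sparsity.

\begin{theorem}[Universality]\label{thm:univ}
Let $X_n$ and $Y_n$ satisfy {\bf C1}. Suppose that, uniformly in $i\ne j$,
$$\E|x_{ij}|^2=\E|y_{ij}|^2+o(1),\qquad \E[x_{ij}x_{ji}]=\E[y_{ij}y_{ji}]+o(1).$$
Let $F_n,F_n'$ satisfy \eqref{eq:F} and $\rank(F_n-F_n')=o(n)$. Then
$$\mu_{\frac1{\sqrt n}(X_n+F_n)}-\mu_{\frac1{\sqrt n}(Y_n+F_n')}\longrightarrow0$$
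weakly in probability. If $X_n$ and $Y_n$ satisfy {\bf C0}, the convergence is almost sure.
\end{theorem}

\begin{corollary}\label{cor:brown}
Let $X_n$ be as in Theorem \ref{thm:lind}. Suppose that $F_n/\sqrt n$ is bounded in operator norm and converges in $*$-moments to an operator $a$. Let $s_1,s_2$ be standard semi-circular elements such that $a,s_1,s_2$ are $*$-free. Then the ESD of $\frac1{\sqrt n}(X_n+F_n)$ converges in probability to the Brown measure of
$$a+e^{\frac{\sqrt{-1}}2\arg\rho}\Big(\sqrt{\tfrac{1+|\rho|}2}\,s_1+\sqrt{-1}\sqrt{\tfrac{1-|\rho|}2}\,s_2\Big).$$
Under {\bf C0} the convergence is almost sure.
\end{corollary}

For $\rho=1$, this applies to a Wigner matrix with possibly discrete entries plus a non-normal deterministic matrix. We do not prove almost sure convergence under {\bf C1} alone, although we expect it to hold.

The main work lies in two estimates for small singular values. Both make essential use of the fact that only \emph{most} shifts $z$ matter. For a matrix $W$ with singular values $\sigma_1(W)\ge\sigma_2(W)\ge\cdots$, put
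$$N(W,t):=\#\{k:\sigma_k(W)\le t\},\qquad L(W,\eta):=\sum_k\log^+\frac{\eta}{\sigma_k(W)}=\int_0^\eta N(W,t)\frac{dt}t .$$

\begin{theorem}[Small singular values]\label{thm:small}
Let $X_n$ satisfy {\bf C1} and let $M=\frac1{\sqrt n}(X_n+F_n)$. Let $z$ be independent of $X_n$ and uniform on a fixed disc $\{|z|\le R\}$. For every $\delta>0$,
$$\lim_{\eta\to0}\limsup_{n\to\infty}\P\big(L(M-z,\eta)>\delta n\big)=0 .$$
\end{theorem}

\begin{theorem}[Summable bound for the least singular value]\label{thm:summable}
Let $X_n$ satisfy {\bf C0} and let $M=\frac1{\sqrt n}(X_n+F_n)$. Fix $R,B>0$ and $0<\gamma<1$, and let $\mathcal Z_n=\{|z|\le R:\sigma_n(M-z)\le e^{-n^\gamma}\}$. Then
$$\P\big(\|M\|\le n\text{ and }\mes(\mathcal Z_n)>n^{-2}\big)=O(n^{-B}).$$
\end{theorem}

\subsection*{Overview and outline}
We begin with the singular value estimates. Section \ref{sec:setup} sets up the proof of Theorem \ref{thm:small}, which is carried out in Sections \ref{sec:anti}--\ref{sec:inter}. Section \ref{sec:summable} proves Theorem \ref{thm:summable} and does not use Sections \ref{sec:sparse}--\ref{sec:inter}. The limit laws are deduced in Section \ref{sec:main}. Two classical small ball bounds are proved in the appendix in the form we need.

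\subsection*{Notation}
We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $\mes$ for area. A matrix with $m$ columns has $m$ singular values. The submatrix with columns in $S$ is $W_S$, the one with rows in $S$ and columns in $T$ is $W_{S,T}$, and $W^{(i)}$ is $W$ without row and column $i$. Deleting a row raises $N(W,t)$ by $0$ or $1$, and deleting a column lowers it by $0$ or $1$. The space of vectors supported on $S$ is $\C^S$, and $v_S$ is the projection of $v$ onto it. The $i$-th row and column of $M$, without the diagonal entry, are the column vectors $\row_i$ and $\col_i$. We always take $n$ sufficiently large. The letters $c,C$ denote positive constants that may change from line to line.

\section{The small singular value problem}\label{sec:setup}

We prove Theorem \ref{thm:small} for a class of matrices that is closed under taking minors. For a random matrix $M=(m_{ij})$, let $(\tilde m_{ij})$ be the difference between $M$ and an independent copy.

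\begin{definition}
A sequence $M=M_n$ is \emph{admissible} if it has the independence property in {\bf C1}, if $\E\|M\|_2^2=O(n)$, and if there are $\kappa>0$ and $h_n\to0$ such that all but $o(n^2)$ pairs $\{i,j\}$ satisfy
\begin{equation}\label{eq:good}
\E|\tilde m_{ij}|^2\one_{\Omega_{ij}}\ge\frac\kappa n,\quad \E|\tilde m_{ji}|^2\one_{\Omega_{ij}}\ge\frac\kappa n,\qquad\text{where }\Omega_{ij}:=\{|\tilde m_{ij}|,|\tilde m_{ji}|\le h_n\}.
\end{equation}
These pairs are \emph{good}. Fix $h_n'\to0$ so slowly that all but $o(n)$ indices belong to at most $h_n'n$ pairs that are not good. These indices are \emph{regular}.
\end{definition}

The matrix in Theorem \ref{thm:small} is admissible. Indeed, $\E|\tilde m_{ij}|^2\ge2\kappa/n$ for $i\ne j$, and if $h_n\to0$ slowly enough then
$$\sum_{i\ne j}\E|\tilde m_{ij}|^2\one_{\Omega_{ij}^c}\le\frac{16}n\sum_{i\ne j}\E|x_{ij}|^2\one_{\{|x_{ij}|>h_n\sqrt n/2\}}=o(n).$$

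Until the end of Section \ref{sec:inter}, $M$ is admissible, $z$ is as in Theorem \ref{thm:small}, and
$$W:=M-z.$$
Probabilities refer to both $M$ and $z$. Note that $\|W\|\le n$ with probability $1-o(1)$. Nothing below changes if the size of $M$ is $n-1$ or $n-2$. So each result also applies to $M^\T$ and to $M^{(i)}$, and it does so uniformly in $i$, because $i$ may be any function of $n$.

The randomness of $z$ enters through one inequality: every monic polynomial $q$ satisfies
\begin{equation}\label{eq:monic}
\E_z\log^+\frac1{|q(z)|}\le C\deg q,
\end{equation}
as one sees by factoring $q$.

\begin{lemma}\label{lem:avg}
Let $0<\theta\le1$, and let $S$ be a set of at most $\theta n$ indices that may depend on $M$ but not on $z$. Then $\E L(W_S,1)\le C\sqrt\theta\,n$.
\end{lemma}

\begin{proof}
We have $L(W_S,1)\le L(W_{S,S},1)=\sum_k\log^+\sigma_k(W_{S,S})-\log|\det W_{S,S}|$. The sum is at most $\sqrt{|S|}\,\|W\|_2$, and \eqref{eq:monic} applies to the determinant.
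\end{proof}

In particular $\E L(W,1)=O(n)$, and the task is to make the constant small for small $\eta$. This takes three steps.
\begin{itemize}
\item {\it Step 1} (Sparse vectors). We find a small set $\Gamma$, \emph{not depending on $z$}, that accounts for all sparse approximate null vectors of $W$. By Lemma \ref{lem:avg}, such vectors contribute little.
\item {\it Step 2} (Least singular value). We show that $\sigma_n(W)\ge e^{-o(n)}$ with high probability.
\item {\it Step 3} (Intermediate singular values). We show that at almost all scales the approximate null space of $W$ or of $W^\T$ is essentially sparse, up to a bounded number of dimensions. Step 2 pays for these dimensions and Step 1 for the rest.
\end{itemize}

We record three standard facts. The first follows from $(k+1)\sigma_{k+1}(A)^2\le\|A\|_2^2$.

\begin{fact}\label{fact:trim}
For a matrix $A$ and a real $r>0$, there is a subspace of codimension at most $r$ on which $\|Av\|\le r^{-1/2}\|A\|_2\|v\|$.
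\end{fact}

\begin{fact}\label{fact:select}
Let $A$ map $\C^m$ linearly into a Hilbert space, and let $k\le m\le n$. There is a set $I$ of $k$ columns with $\sigma_k(A_I)\ge\sigma_k(A)/n$.
\end{fact}

\begin{proof}
The singular value decomposition gives a $k\times m$ matrix $V$ with orthonormal rows such that $\|Av\|\ge\sigma_k(A)\|Vv\|$. Choose $I$ maximizing $|\det V_I|$. By Cramer's rule, the entries of $V_I^{-1}V$ have modulus at most one. Hence $\|V_I^{-1}\|=\|V_I^{-1}V\|\le n$.
\end{proof}

The last fact is the decoupling inequality used in \cite{CTV}. It follows from $k$ applications of the Cauchy--Schwarz inequality.

\begin{fact}\label{fact:box}
Let an event $\mathcal E$ be determined by independent random elements $\zeta_0,\zeta_1,\dots,\zeta_k$. Take two independent samples of each of $\zeta_1,\dots,\zeta_k$. With probability at least $\P(\mathcal E)^{2^k}$, the event holds for all $2^k$ choices of samples.
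\end{fact}

\section{Anti-concentration of linear and bilinear forms}\label{sec:anti}

The first two lemmas are Hilbert space versions of inequalities of Esseen \cite{E} and Hal\'asz \cite{H}. They are proved in the appendix.

\begin{lemma}\label{lem:esseen}
Let $Y_j$ be independent random vectors in a finite-dimensional Hilbert space, with symmetrizations $\tilde Y_j$. For every vector $y$ and every $s>0$,
$$\P\Big(\Big\|\sum_jY_j-y\Big\|\le s\Big)\le C\Big(\sum_j\E\min\{\|\tilde Y_j\|^2/s^2,1\}\Big)^{-1/2},$$
where $C$ is absolute.
\end{lemma}

\begin{lemma}\label{lem:halasz}
Let $x_j$ be independent, equal to $0$ with probability $1/2$ and to $\pm1$ with probability $1/4$ each. Let $f_j$ be finitely many vectors in a Hilbert space. Suppose they include $\ell$ disjoint $k$-tuples, each with least singular value at least $\sigma$. Then
$$\P\Big(\Big\|\sum_jx_jf_j\Big\|\le s\Big)\le2\ell^{-k/2}+2e^{-\sigma^2/(2s^2)} .$$
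\end{lemma}

\begin{corollary}\label{cor:linear}
Fix $\theta>0$ and let $i$ be regular. Let $w_j$, $j\ne i$, be deterministic vectors, at least $\theta n$ of which have norm at least one. Then for all $s>0$,
$$\P\Big(\Big\|\sum_{j\ne i}m_{ij}w_j\Big\|\le s\Big)\le C\theta^{-1/2}(s+h_n).$$
The same holds with $m_{ji}$ in place of $m_{ij}$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:esseen} at radius $s+h_n$. By \eqref{eq:good}, at least $\theta n/2$ terms of the sum there are at least $\kappa/(n(s+h_n)^2)$.
\end{proof}

We turn to the form $\row_i^\T G\col_i$. The two entries of a pair may be proportional, so a pair need only be random in one direction. The next lemma selects such a direction.

\begin{lemma}\label{lem:direction}
Let $\{i,j\}$ be good and write $(a,b)=(\tilde m_{ij},\tilde m_{ji})$. There is a number $\lambda$ with $n^{-2}\le|\lambda|\le n^2$ such that, for $x\in\C^2$,
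$$|\lambda x_1+x_2|>n^4\quad\Longrightarrow\quad\P(|x_1a+x_2b|>1)\ge p:=\frac{\kappa}{4nh_n^2}.$$
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of $x$ for which the probability is less than $p$. If $\sup_{\mathcal K}\|x\|\le n^3$, take $\lambda=1$. Otherwise take a sequence of $y\in\mathcal K$ such that $\|y\|$ tends to this supremum, which may be infinite, and $y/\|y\|$ tends to a unit vector $u$.

By \eqref{eq:good}, $\P(\Omega_{ij},\,|a|\ge1/n)\ge2p$. So for any $x,y\in\mathcal K$ there is an outcome with $|a|\ge1/n$, $|b|\le1$, $|x_1a+x_2b|\le1$ and $|y_1a+y_2b|\le1$. It follows that
$$|y_1|\le n(1+|y_2|),\qquad|x_1y_2-x_2y_1|\le n(\|x\|+\|y\|).$$
Dividing by $\|y\|$ and passing to the limit gives $|u_1|\le n|u_2|+n^{-2}$ and $|x_1u_2-x_2u_1|\le2n$. By symmetry also $|u_2|\le n|u_1|+n^{-2}$, so $|u_1|,|u_2|\ge1/(2n)$. With $\lambda=-u_2/u_1$ we get $|\lambda x_1+x_2|\le4n^2$ on $\mathcal K$.
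\end{proof}

\begin{lemma}\label{lem:bilinear}
For each regular $i$ there is a deterministic matrix $\Lambda=\diag(\lambda_j)_{j\ne i}$, with $n^{-2}\le|\lambda_j|\le n^2$, that has the following property. Fix $\theta>0$. If $G$ is deterministic and at least $\theta n^2$ entries of $\Lambda G+G^\T\Lambda$ exceed $4n^8s$ in modulus, then
$$\sup_y\P(|\row_i^\T G\col_i-y|\le s)=o(1),$$
uniformly in $G$ and $s>0$.
\end{lemma}

\begin{proof}
Take $\lambda_j$ from Lemma \ref{lem:direction} if $\{i,j\}$ is good, and $\lambda_j=1$ otherwise. Write $(a_j,b_j)=(\tilde m_{ij},\tilde m_{ji})$. Condition on the independent copy and apply Lemma \ref{lem:esseen}. Since $np\to\infty$, for each fixed $c>0$ we get
\begin{equation}\label{eq:mixed}
\#\{j:|\lambda_j\alpha_j+\alpha_j'|>n^4t\}\ge cn\quad\Longrightarrow\quad\P\Big(\Big|\sum_j(\alpha_ja_j+\alpha_j'b_j)\Big|\le t\Big)=o(1).
\end{equation}

A random choice gives a partition $U\cup U'$ of the indices $j\ne i$ such that $U\times U'$ contains at least $\theta n^2/5$ of the large entries. Apply Fact \ref{fact:box} to the pairs indexed by $U$ and by $U'$, and take the alternating sum of the four values of the form. The fourth power of the probability in question is then at most
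$$\P\Big(\Big|\sum_{j\in U}(\alpha_ja_j+\alpha_j'b_j)\Big|\le4s\Big),\qquad\alpha_j=\sum_{l\in U'}G_{jl}b_l,\quad\alpha_j'=\sum_{l\in U'}G_{lj}a_l .$$
Now $\lambda_j\alpha_j+\alpha_j'=\sum_{l\in U'}(G_{lj}a_l+\lambda_jG_{jl}b_l)$, and $\lambda_lG_{lj}+\lambda_jG_{jl}$ is the $(j,l)$ entry of $\Lambda G+G^\T\Lambda$. At least $\theta n/10$ rows $j\in U$ have at least $\theta n/10$ large entries in $U'$. For each of them, \eqref{eq:mixed} gives $|\lambda_j\alpha_j+\alpha_j'|>4n^4s$ with probability $1-o(1)$. By Markov's inequality, with probability $1-o(1)$ this holds for half of these rows. Condition on the pairs indexed by $U'$ and apply \eqref{eq:mixed} once more.
\end{proof}

\section{Random matrix: sparse vectors}\label{sec:sparse}

Fix $0<\theta\le1/20$. A constant $\tau>0$ will be chosen in Lemma \ref{lem:core}. We say that $j\in S$ is \emph{trapped} in $S$ if some $v\in\C^S$ has $v_j=1$ and $\|(Mv)_{S^c}\|<\tau$. An index trapped in $S$ is trapped in every larger set. The notion does not involve $z$, and yet $(Wv)_{S^c}=(Mv)_{S^c}$ for $v\in\C^S$. So if $j\in S$ is not trapped, then
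\begin{equation}\label{eq:free}
|v_j|\le\tau^{-1}\|(Wv)_{S^c}\|\qquad\text{for all }v\in\C^S .
\end{equation}
We call $\Gamma$ a \emph{core} if $|\Gamma|\le\theta n$ and if, for every nonempty $T\subset\Gamma^c$ with $|T|\le2\theta n$, fewer than $|T|/3$ elements of $T$ are trapped in $\Gamma\cup T$.

\begin{lemma}\label{lem:core}
If $\tau=\tau(\theta,\kappa)$ is small enough, then $M$ has a core with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Call $S$ \emph{heavy} if at least $|S|/3$ of its elements are trapped in $S$. The empty set is heavy. We claim that with probability $1-o(1)$ no heavy set has size in $[\theta n,3\theta n]$. On this event, a largest heavy set $\Gamma$ of size at most $3\theta n$ is a core: if $T$ violated the definition, $\Gamma\cup T$ would be a larger such set.

To prove the claim, let $\zeta>0$. Given $S$, write $u_k=M_{\{k\},S}$ for $k\notin S$. For $I\subset S^c$ put
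$$H_I=\zeta\,\mathrm{Id}+\sum_{k\in I}u_k^*u_k .$$
If $j$ is trapped in $S$, then $(H_{S^c}^{-1})_{jj}>\tau^{-2}$ for all small $\zeta$. By monotone convergence, it suffices to bound, uniformly in $\zeta$, the probability that some $S$ with $\theta n\le|S|\le3\theta n$ has $|S|/3$ indices satisfying this inequality.

Given such an $S$, choose $I\subset S^c$ of size $2|S|$ maximizing $\det H_I$, as in the subset selection problem (compare \cite{AB}). For $k\notin S\cup I$, the numbers $\ell_i=u_iH_{I\cup\{k\}}^{-1}u_i^*$, $i\in I\cup\{k\}$, have sum at most $|S|$. Removing $i$ from $I\cup\{k\}$ multiplies the determinant by $1-\ell_i$. By maximality $\ell_k$ is the smallest of these numbers, so $\ell_k<1/2$. Hence
\begin{equation}\label{eq:leverage}
u_kH_I^{-1}u_k^*=\frac{\ell_k}{1-\ell_k}<1\qquad\text{for all }k\notin S\cup I .
\end{equation}
Also $H_I^{-1}\ge H_{S^c}^{-1}$, so at least $\theta n/3$ rows of $H_I^{-1/2}$ have norm greater than $1/\tau$.

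Now fix $S$ and $I$, in at most $4^n$ ways, and condition on rows $u_i$, $i\in I$, for which the last property holds. The other $u_k$ are independent, and at least $n/2$ of them have a regular index. By Corollary \ref{cor:linear}, each of these satisfies \eqref{eq:leverage} with probability at most $C\theta^{-1/2}(\tau+h_n)\le1/100$. The total probability is at most $4^n10^{-n}$.
\end{proof}

We choose the core $\Gamma$ as a function of $M$, and set $\Gamma=\emptyset$ if there is none. Lemma \ref{lem:avg} gives
\begin{equation}\label{eq:coreloss}
\E L(W_\Gamma,1)\le C\sqrt\theta\,n .
\end{equation}
The next two lemmas are proved by repeatedly discarding indices that are not trapped.

\begin{lemma}\label{lem:peel}
Let $\Gamma$ be a core and let $\|W\|_2\le K\sqrt n$. For all $t\le t_0(K,\tau)$ and all $S$ with $|S|\le\theta n$,
$$N(W_S,t)\le N(W_\Gamma,\sqrt t)+\frac n{\log^2(1/t)} .$$
\end{lemma}

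\begin{proof}
Put $r=n/\log^3(1/t)$ and $K'=2(1+Kn/(\tau r))$. Let $T\subset\Gamma^c$ have size at most $\theta n$, and let $T'$ consist of its elements that are not trapped in $\Gamma\cup T$. By \eqref{eq:free}, on $\C^{\Gamma\cup T}$ each coordinate $v_j$, $j\in T'$, is a linear functional of $Wv$ of norm at most $1/\tau$. Thus $v_{T'}=AWv$ for a matrix with $\|A\|_2\le\sqrt n/\tau$.

Let $s\le\sqrt t$, and take a subspace of $\C^{\Gamma\cup T}$ of dimension $N(W_{\Gamma\cup T},s)$ on which $\|Wv\|\le s\|v\|$. By Fact \ref{fact:trim} for $A$ and for $W$, after imposing at most $2r$ linear conditions we have
$$\|v_{T'}\|\le\tau^{-1}\sqrt{n/r}\,s\|v\|\le\tfrac12\|v\|,\qquad\|Wv_{T'}\|\le K\sqrt{n/r}\,\|v_{T'}\| .$$
On the resulting subspace, $v\mapsto v-v_{T'}$ is injective and $\|W(v-v_{T'})\|\le K's\|v-v_{T'}\|$. Therefore
$$N(W_{\Gamma\cup T},s)\le N(W_{\Gamma\cup(T\setminus T')},K's)+2r .$$

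Iterate, starting from $T=S\setminus\Gamma$ and $s=t$. Each round divides $|T|$ by at least three, so $|T|\le r$ after $k=O(\log\log(1/t))$ rounds. For small $t$ we have $K'^kt\le\sqrt t$, so every round is legitimate. Finally delete the remaining columns of $T$. The total loss is at most $(2k+1)r\le n/\log^2(1/t)$.
\end{proof}

\begin{lemma}\label{lem:spread}
Fix $\ep>0$ and put $\beta=e^{-\ep n}$. With probability at least $1-C\sqrt\theta/\ep-o(1)$, there is a set $J$ of at most $4\theta n$ indices with the following property. If $E\subset J^c$, $|E|\le2$, $v\ne0$ and $\|(Wv)_{E^c}\|\le\beta\|v\|$, then $|v_j|>\beta\|v\|$ for more than $\theta n$ indices $j$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:core}, \eqref{eq:coreloss} and Markov's inequality, with the stated probability $\Gamma$ is a core, $\|W\|\le n$, and all singular values of $W_\Gamma$ are at least $\sqrt\beta$. Let $\Pi$ be the orthogonal projection onto the range of $W_\Gamma$, and put $J=\{j:\Pi_{jj}>1/4\}$. Then $|J|\le4\theta n$. For $E$ as in the statement, every $y$ in that range has $\|y_E\|^2\le\|y\|^2/2$, so $\|y\|\le\sqrt2\|y_{E^c}\|$.

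Suppose a unit vector $v$ is a counterexample. Let $T_0=(\{j:|v_j|>\beta\}\cup E)\setminus\Gamma$. Let $T_{k+1}$ consist of the elements of $T_k$ that lie in $E$ or are trapped in $\Gamma\cup T_k$. Put $d_k=\|v-v_{\Gamma\cup T_k}\|$, so that $d_0\le\sqrt n\beta$. Since $E\subset\Gamma\cup T_k$, \eqref{eq:free} shows that each $j\in T_k$ that is not trapped has $|v_j|\le(\beta+nd_k)/\tau$. Hence $d_{k+1}\le n^2(d_k+\beta)$.

Since $|T_{k+1}|\le|T_k|/3+2$, we reach $|T_k|\le3$ after $O(\log n)$ steps. At that point no element of $T_k$ is trapped. Thus $\|v-v_\Gamma\|\le e^{O(\log^2n)}\beta$. It follows that $\|v_\Gamma\|\ge1/2$ and
$$\tfrac12\sqrt\beta\le\|Wv_\Gamma\|\le\sqrt2\,\|(Wv_\Gamma)_{E^c}\|\le e^{O(\log^2n)}\beta,$$
which is impossible.
\end{proof}

\section{Random matrix: the least singular value}\label{sec:least}

In this section $\ep>0$ is fixed and $\beta=e^{-\ep n}$, so that any fixed power of $n$ is less than $\beta^{-1}$. Step 2 is the following statement.

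\begin{theorem}\label{thm:least}
For every $c>0$, \ $\P(\sigma_n(W)\le e^{-cn})=o(1)$.
\end{theorem}

To apply Lemma \ref{lem:bilinear}, we must exclude the possibility that $\Lambda W^{-1}$ is skew-symmetric in most of its entries. This does happen for skew-symmetric $M$ at $z=0$, so the proof has to use the randomness of $z$.

\begin{lemma}\label{lem:dense}
Let $\Lambda=\diag(\lambda_j)$ be deterministic, with $n^{-2}\le|\lambda_j|\le n^2$. Put $G=W^{-1}$ and $\Delta=\Lambda G+G^\T\Lambda$. Let $\mathcal D_\theta$ be the event that $\|G\|\le\beta^{-3}$ and at most $\theta n^2$ entries of $\Delta$ exceed $\beta^{20}$ in modulus. Then $\lim_{\theta\to0}\limsup_n\P(\mathcal D_\theta)=0$.
\end{lemma}

\begin{proof}
Otherwise there are $\delta>0$ and $\theta_n\to0$ such that $\mathcal D=\mathcal D_{\theta_n}$ has probability at least $\delta$ along a subsequence.

{\bf The diagonal of $G$ is not small.} Let $m$ be a large constant and let $T$ be an independent uniformly random set of $m$ indices. The matrix $\Delta_{T,T}$ has the form $P(W\oplus W^\T)^{-1}Q$, with $P,Q$ not depending on $z$. By the Schur complement formula, $(\det W)^2\det\Delta_{T,T}$ is a polynomial in $z$. Since $\Delta\sim-2\Lambda/z$ as $z\to\infty$,
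$$\frac{\det\Delta_{T,T}}{\det(-2\Lambda_{T,T})}=\frac{q(z)}{(\det W)^2},$$
where $q$ is monic of degree $2n-m$. We have $\E\log^+|\det W|\le\sqrt n\,\E\|W\|_2=O(n)$. So by \eqref{eq:monic} and Markov's inequality, this ratio has modulus at most $\beta^{m/2}$ with probability at most $C/(m\ep)$, where $C$ does not depend on $m$.

Suppose that $\mathcal D$ holds and that fewer than $n/(2m)$ indices have $|G_{kk}|\ge\beta$. With conditional probability at least $1/2-o(1)$, all entries of $\Delta_{T,T}$ are then at most $2n^2\beta$, and the ratio is at most $\beta^{m/2}$. For large $m$ this situation therefore has probability at most $\delta/2$. Hence, if $k$ is a uniformly random index,
$$\P(\mathcal D,\ |G_{kk}|\ge\beta)\ge\delta/(4m).$$

{\bf A linear relation for column $k$.} Let $w=Ge_k$, where $e_k$ is a standard basis vector. Apply Lemma \ref{lem:spread} with $E=\{k\}$ and a small fixed parameter $\theta'$. With probability bounded below, the above event holds and $w$ has more than $\theta'n$ coordinates exceeding $\beta^2$. Let $j,j',l$ be three more independent uniform indices. Then, with probability at least some constant $\delta'>0$, all of the following hold:
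\begin{itemize}
\item $j,j',l,k$ are distinct, $k$ is regular, $\|W\|\le n$ and $\|G\|\le\beta^{-3}$;
\item $|G_{kk}|\ge\beta$ and $|w_{j'}|,|w_l|\ge\beta^2$;
\item $|\Delta_{ab}|\le\beta^{20}$ for distinct $a,b\in\{j,j',l,k\}$.
\end{itemize}
Put $H=(W^{(k)})^{-1}$. For $a,b\ne k$,
$$H_{ab}=G_{ab}-\frac{w_aG_{kb}}{G_{kk}},\qquad G_{kb}=\frac{\Delta_{bk}-\lambda_bw_b}{\lambda_k},\qquad w_a=-G_{kk}(H\col_k)_a .$$
The first two identities give, for $a\in\{j,j'\}$,
$$\alpha_a:=H_{al}+\frac{\lambda_l}{\lambda_a}H_{la}=\frac{2\lambda_lw_l}{\lambda_kG_{kk}}\,w_a+O(\beta^{15}).$$
Hence $|\alpha_{j'}|\ge\beta^8$ and $\alpha_{j'}w_j-\alpha_jw_{j'}=O(\beta^{12})$. By the third identity,
\begin{equation}\label{eq:relation}
g^\T\col_k=O(\beta^{11}),\qquad\text{where }g:=H^\T(\alpha_{j'}e_j-\alpha_je_{j'}).
\end{equation}

The vector $g$ depends only on $W^{(k)}$ and the indices. Moreover $(W^{(k)})^\T g$ is supported on $\{j,j'\}$, and $\|g\|\ge\beta^8/n\ge\beta^9$. Apply Lemma \ref{lem:spread} to $(W^{(k)})^\T$, with $E=\{j,j'\}$ and a fixed parameter $\theta''$ that is small in terms of $\delta'$. With probability at least $\delta'/2$, the index $k$ is regular, \eqref{eq:relation} holds, and $g$ has $\theta''n$ coordinates exceeding $\beta^{10}$. By Corollary \ref{cor:linear}, applied conditionally on $g$ and $k$, this probability is $o(1)$. This is a contradiction.
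\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:least}]
We reduce to a single row and column, following the idea of \cite{RV}. Take $\ep=c/30$ and suppose that $\P(\sigma_n(W)\le\beta^{30})$ is bounded below along a subsequence. Apply Lemma \ref{lem:spread} with $E=\emptyset$ and small $\theta$, and average over the coordinates. We obtain a regular index $i=i(n)$ for which the following event $\mathcal A$ has probability bounded below: $\|W\|\le n$, and some unit vector $v$ has $\|Wv\|\le\beta^{30}$ and $|v_i|>\beta$. Writing $v'$ for the other coordinates of $v$, we have on $\mathcal A$
\begin{equation}\label{eq:two}
\|W^{(i)}v'+v_i\col_i\|\le\beta^{30},\qquad|\row_i^\T v'+(m_{ii}-z)v_i|\le\beta^{30}.
\end{equation}

{\bf Case 1.} Suppose $\sigma_{n-1}(W^{(i)})<\beta^3$. Choose a unit vector $u$, depending only on $W^{(i)}$, with $\|u^\T W^{(i)}\|<\beta^3$. By \eqref{eq:two}, $|u^\T\col_i|\le2\beta^2$. For any fixed small $\theta$, Lemma \ref{lem:spread} shows that $u$ has $\theta n$ coordinates exceeding $\beta$, except with probability $C\sqrt\theta/\ep+o(1)$. Applying Corollary \ref{cor:linear} and letting $\theta\to0$, we see that this case contributes $o(1)$ to $\P(\mathcal A)$.

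{\bf Case 2.} Suppose $G=(W^{(i)})^{-1}$ has norm at most $\beta^{-3}$. Then \eqref{eq:two} gives
$$|m_{ii}-z-\row_i^\T G\col_i|\le\beta^{25}.$$
Take $\Lambda$ from Lemma \ref{lem:bilinear}, and let $\mathcal D_\theta$ be the event of Lemma \ref{lem:dense} for $M^{(i)}$. Outside $\mathcal D_\theta$, the last inequality has probability $o(1)$ given $M^{(i)}$, $m_{ii}$ and $z$. Letting $\theta\to0$ shows that this case also contributes $o(1)$, a contradiction.
\end{proof}

\section{Random matrix: the intermediate singular values}\label{sec:inter}

We now prove Theorem \ref{thm:small}. As in \cite{SSS}, the mechanism is that a fresh column is unlikely to miss a spread-out null space. The failure probability at a given scale may tend to zero arbitrarily slowly, so a union bound over scales is not available. Instead we weight each scale by its contribution to $L$, and use that the total weight is $O(n)$.

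\begin{lemma}\label{lem:conc}
Let $A$ be a square matrix of size at most $n$ with $\|A\|_2\le K\sqrt n$, and let $t\le t_1(K)$. If the diagonal entries of $t^2(A^*A+t^2)^{-1}$ are at most $\sqrt t$ outside a set $S$, then
$$N(A,t)\le N(A_S,t^{1/9})+2nt^{1/8}.$$
\end{lemma}

\begin{proof}
Let $V$ be spanned by the right singular vectors with singular value at most $t$. The projection onto $V$ is dominated by $2t^2(A^*A+t^2)^{-1}$. So the map $v\mapsto v_{S^c}$ on $V$ has squared Hilbert--Schmidt norm at most $2n\sqrt t$. Apply Fact \ref{fact:trim}, with $r=nt^{1/8}$, to this map and to $A$. On a subspace of $V$ of codimension at most $2r$ we get $\|v_{S^c}\|\le\sqrt2\,t^{3/16}\|v\|$ and $\|Av_{S^c}\|\le\sqrt2Kt^{1/8}\|v\|$. There $v\mapsto v_S$ is injective and $\|Av_S\|\le t^{1/9}\|v_S\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Fix small $\ep,\theta>0$ and large $K$, and let $\eta$ be small in terms of them. For $t\le\eta$ put
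$$P=t^2(W^*W+t^2)^{-1},\qquad Q_i=t^2\big(W^{(i)}(W^{(i)})^*+t^2\big)^{-1}.$$
Discarding row $i$ gives
\begin{equation}\label{eq:PQ}
\frac{t^2}{P_{ii}}=\min_{v_i=1}\big(\|Wv\|^2+t^2\|v\|^2\big)\ge\min_{v'}\big(\|\col_i+W^{(i)}v'\|^2+t^2\|v'\|^2\big)=\col_i^*Q_i\col_i .
\end{equation}
Let $\mathcal F_i(t)$ be the event that at least $\theta n$ diagonal entries of $Q_i$ are at least $t$, and yet $\col_i^*Q_i\col_i<t^{3/2}$. For regular $i$, Corollary \ref{cor:linear} applied to the columns of $t^{-1/2}Q_i^{1/2}$ gives
$$\P(\mathcal F_i(t)\mid W^{(i)})\le C\theta^{-1/2}(\eta^{1/4}+h_n).$$

{\bf Exceptional scales.} Call $t$ \emph{exceptional} if $\mathcal F_i(t)$ holds for more than $\theta n$ indices. For such $t$,
$$N(W,t)\le1+Z(t),\qquad Z(t):=\frac2{\theta n}\sum_{i\text{ regular}}N(W^{(i)},t)\one_{\mathcal F_i(t)} .$$
The weight $N(W^{(i)},t)$ is a function of $W^{(i)}$, and $\E L(W^{(i)},1)=O(n)$ by Lemma \ref{lem:avg}. Therefore
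\begin{equation}\label{eq:Z}
\E\int_0^\eta Z(t)\frac{dt}t\le C\theta^{-3/2}(\eta^{1/4}+h_n)\,n .
\end{equation}

{\bf The other scales.} We work on the event that $\|W\|_2\le K\sqrt n$, that $\sigma_n(W)>e^{-\ep n}$, and that $M$ and $M^\T$ have cores $\Gamma$ and $\Gamma'$. By Theorem \ref{thm:least} and Lemma \ref{lem:core}, it has probability at least $1-CK^{-2}-o(1)$. Let $t$ be non-exceptional.

Suppose first that some $Q_i$ has fewer than $\theta n$ diagonal entries that are at least $t$. Lemma \ref{lem:conc} for $A=(W^{(i)})^*$, together with interlacing, gives a set $S$ with $|S|\le\theta n$ and
$$N(W,t)\le2+N((W^\T)_S,t^{1/9})+2nt^{1/8}.$$
If there is no such $i$, then \eqref{eq:PQ} gives $P_{ii}\le\sqrt t$ for all but $\theta n$ indices, and Lemma \ref{lem:conc} gives the same bound with $W$ in place of $W^\T$.

{\bf Closing the argument.} By Lemma \ref{lem:peel}, every $t\le\eta$ now satisfies
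$$N(W,t)\le2+Z(t)+N(W_\Gamma,t^{1/18})+N((W^\T)_{\Gamma'},t^{1/18})+\frac{Cn}{\log^2(1/t)} .$$
Integrating against $dt/t$ over $[e^{-\ep n},\eta]$ yields
$$L(W,\eta)\le2\ep n+\int_0^\eta Z(t)\frac{dt}t+18L(W_\Gamma,1)+18L((W^\T)_{\Gamma'},1)+\frac{Cn}{\log(1/\eta)} .$$
By \eqref{eq:coreloss}, \eqref{eq:Z} and Markov's inequality, the double limit in the theorem is at most $CK^{-2}+(2\ep+C\sqrt\theta)/\delta$. This can be made arbitrarily small.
\end{proof}

\section{Random matrix: the summable bound}\label{sec:summable}

In this section we prove Theorem \ref{thm:summable}. If $M-z$ is nearly singular on a whole disc, then one row and column satisfy many equations at once. We show that these equations are independent by examining them near $z=\infty$. This takes the place of the inverse Littlewood--Offord theory used in \cite{NO}.

We now put $\beta=e^{-n^\gamma/10}$. Fix an integer $k$ with $k\gamma/8>4B$, and let $d=4k$. Constants may depend on $k$ and on the atom variables.

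\subsection*{Reduction to a small disc}
The determinant and the nonzero cofactors of $M-z$ have at most $n^3$ zeros in total. If $\mes(\mathcal Z_n)>n^{-2}$, then some $z\in\mathcal Z_n$ is at distance at least $n^{-3}$ from all of them. For $|w-z|\le n^{-5}$, each entry of $(M-w)^{-1}$ is then within a factor two, in modulus, of its value at $z$. Let the largest entry at $z$ be in position $(i,j)$, and normalize column $j$ of $(M-w)^{-1}$ to have $i$-th coordinate one. This gives a vector of norm at most $4\sqrt n$ whose image under $M-w$ has norm at most $2n\beta^{10}$.

We take a union bound over $i$ and over $O(n^{12})$ discs $D$ of radius $n^{-6}$ with centers in a grid. Since $B$ is arbitrary, it suffices to bound the probability of the following event by $O(n^{-B})$, for fixed $i$ and $D$. Write $A=M^{(i)}$. The event is that $\|M\|\le n$ and that for every $w\in D$ there is a vector $v$ with
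\begin{equation}\label{eq:disc}
\|v\|\le n,\qquad\|(A-w)v+\col_i\|\le\beta^9,\qquad|\row_i^\T v+m_{ii}-w|\le\beta^9 .
\end{equation}
Only matrices with $\|A\|\le n$ need to be considered. Put $\mathcal W=\{w\in D:\sigma_{n-1}(A-w)\ge\beta^4\}$.

\subsection*{Case 1: $\mes(\mathcal W)<\frac12\mes(D)$}
Condition on $A$ and let $m=\lceil\log^2n\rceil$. Choose $n^{-7}$-separated points $w_1,\dots,w_m\in D\setminus\mathcal W$, and unit vectors $u_t$ with $\|u_t^\T(A-w_t)\|<\beta^4$. Then \eqref{eq:disc} implies $|u_t^\T\col_i|\le\beta^3$ for all $t$.

Let $p_s$ be the Lagrange polynomials for these points. We have $\|p_s(A)\|\le n^{O(m)}$ and $u_t^\T p_s(A)=\one_{\{s=t\}}u_t^\T+O(n^{O(m)}\beta^4)$. So the matrix with rows $u_t^\T$ has $m$-th singular value at least $n^{-O(m)}$. By Fact \ref{fact:select}, there are $m$ coordinates of $\col_i$ which, once the others are fixed, are each confined to a disc of radius $\beta^2$. Since $\xi_1$ and $\xi_2$ are not constant, this has probability at most $(1-c)^m=O(n^{-B})$.

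\subsection*{Case 2: $\mes(\mathcal W)\ge\frac12\mes(D)$}
Write $G(w)=(A-w)^{-1}$. Now \eqref{eq:disc} implies
\begin{equation}\label{eq:allw}
|m_{ii}-w-\row_i^\T G(w)\col_i|\le\beta^4\qquad\text{for all }w\in\mathcal W .
\end{equation}

Neither atom variable is constant, so the support of $(\xi_1,\xi_2)$ contains two points that differ in both coordinates. Let $(a,b)$ be their difference. Given two independent samples of the entries in positions $(p,q)$ and $(q,p)$, where $p<q$, call $\{p,q\}$ \emph{marked} if $\sqrt n(\tilde m_{pq},\tilde m_{qp})$ lies in a small fixed neighborhood of $(a,b)$. This has a fixed positive probability.

Consider a cycle of indices of length $2\ell\le d+2$ with $\ell$ ascents and $\ell$ descents, all of whose edges are marked. If the neighborhood is small enough, the product of the $\tilde m_{pq}$ around the cycle, in either direction, equals $(ab/n)^\ell$ up to a relative error of $1/2$. Hence
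\begin{equation}\label{eq:cycle}
\text{the sum of the two products has modulus at least }(|ab|/n)^\ell .
\end{equation}

Let $I_0,I_1$ be disjoint intervals of $\lfloor n/5\rfloor$ indices, neither containing $i$. Generate each pair $(m_{ij},m_{ji})$ by drawing two independent samples and choosing between them with a fair coin $\chi_j\in\{0,1\}$. With probability $1-O(e^{-cn})$ there are disjoint sets $U,U'\subset I_0$, of size at least $cn$, such that $\{i,j\}$ is marked for all $j\in U\cup U'$. Condition on the samples, on $m_{ii}$, and on the coins outside $U\cup U'$. Then
$$\row_i=\row^0+\Lambda_1\chi,\qquad\col_i=\col^0+\Lambda_2\chi,$$
where $\row^0,\col^0$ are fixed, and $\Lambda_1,\Lambda_2$ are diagonal with entries $\tilde m_{ij}$, $\tilde m_{ji}$ on $U\cup U'$ and zero elsewhere. Define
$$\Delta(w)=\big(\Lambda_1G(w)\Lambda_2+\Lambda_2G(w)^\T\Lambda_1\big)_{U,U'},\qquad C_j=\big(\Lambda_1A^j\Lambda_2+\Lambda_2(A^j)^\T\Lambda_1\big)_{U,U'} .$$
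Thus $\Delta(w)=-\sum_{j\ge0}C_jw^{-j-1}$ for $|w|>n$, and $\|C_j\|\le n^j$. For a vector $\alpha=(\alpha_2,\alpha_4,\dots,\alpha_d)\in\C^{2k}$, put $C(\alpha)=\sum_j\alpha_jC_j$. The next two lemmas complete the proof of Theorem \ref{thm:summable}.

\begin{lemma}\label{lem:laurent}
There is $c_1>0$ such that, with probability $1-O(e^{-cn})$ over $A$, either $\|A\|>n$ or
\begin{equation}\label{eq:rank}
\sigma_{\lfloor c_1n\rfloor}(C(\alpha))\ge n^{-5d^2}\qquad\text{for all unit vectors }\alpha .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:closing}
If $\|A\|\le n$, $\mes(\mathcal W)\ge\frac12\mes(D)$ and \eqref{eq:rank} holds, then \eqref{eq:allw} has probability at most $n^{-B}$ over $\chi$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:laurent}]
Fix a unit vector $\alpha$, and choose an even $j$ maximizing $|\alpha_j|n^{3dj}$. Then $|\alpha_j|\ge n^{-3d^2}/d$. When $\|A\|\le n$, the terms of $C(\alpha)$ of index greater than $j$ have total norm at most $s:=n^{-2d}|\alpha_j|$. Let $\mathcal E$ be the event that $\sum_{j'\le j}\alpha_{j'}C_{j'}$ is within $2s$, in operator norm, of a matrix of rank at most $c_1n$. It suffices to prove $\P(\mathcal E)\le e^{-cn}$, since \eqref{eq:rank} then follows by taking $\alpha$ in a net of polynomial size.

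Choose $cn$ vertex-disjoint paths $t_0,t_1,\dots,t_j$ that alternate between $I_0$ and $I_1$, with $t_0\in U$ and $t_j\in U'$. For $1\le l\le j$, let $\zeta_l$ consist of the entries of $A$ on the $l$-th edges of all these paths, in both directions. Apply Fact \ref{fact:box}, and let $E_l$ be the matrix of differences between the two samples of $\zeta_l$. The alternating sum over the $2^j$ choices annihilates $A^{j'}$ for $j'<j$. It turns $A^j$ into $\sum_\pi E_{\pi(1)}\cdots E_{\pi(j)}$, where $\pi$ runs over permutations. Let $\tilde C$ be the resulting alternating sum of $C_j$. With probability at least $\P(\mathcal E)^{2^d}$, the matrix $\tilde C$ is within $2^{d+1}n^{-2d}$ of a matrix of rank at most $2^dc_1n$.

On the other hand, consider the submatrix of $\tilde C$ whose rows are the first vertices of the paths and whose columns are the last vertices. A walk of length $j$ along the chosen edges, between a first and a last vertex, must traverse one path from end to end. So this submatrix is diagonal. The entry belonging to a path is the sum of the two products around the cycle $i,t_0,\dots,t_j,i$, and this cycle has equally many ascents and descents. With probability $1-e^{-cn}$, at least $c_2n$ paths have all their edges marked. By \eqref{eq:cycle}, $\tilde C$ then has $c_2n$ singular values that are at least $cn^{-(d+2)/2}$. Taking $c_1=2^{-d-1}c_2$ gives $\P(\mathcal E)^{2^d}\le e^{-cn}$.
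\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:closing}]
Suppose the probability exceeds $n^{-B}$. Let $x\in\Z^U$ and $y\in\Z^{U'}$ have independent entries distributed as in Lemma \ref{lem:halasz}. By Fact \ref{fact:box}, with probability at least $n^{-4B}$,
$$|x^\T\Delta(w)y|\le4\beta^4\qquad\text{for all }w\in\mathcal W .$$
Call $y$ \emph{rich} if this has probability at least $n^{-4B}/2$ over $x$. Then $y$ is rich with probability at least $n^{-4B}/2$. Put
$$\ell=\lceil n^{\gamma/4}\rceil,\qquad m=\lceil n^{1-\gamma/3}\rceil,\qquad m_0=\lceil n^{1-\gamma/2}\rceil .$$

{\bf Structure of a rich vector.} Let $y$ be rich. Regard $f_j(w)=(\Delta(w)y)_j$ as an element of $L^2(\mathcal W)$, with normalized area measure. Take a maximal family of disjoint $k$-tuples of the $f_j$ with least singular value at least $\beta^3$. By Lemma \ref{lem:halasz} and the choice of $k$, it has fewer than $\ell$ members. Let $S_y$ be the set of indices used, so $|S_y|\le k\ell$. By Fact \ref{fact:select}, the operator with columns $f_j$, $j\notin S_y$, has $k$-th singular value at most $n\beta^3$. Truncating its singular value decomposition gives a subspace $V_y\subset\C^U$ of dimension less than $k$ such that
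\begin{equation}\label{eq:lowdim}
\frac1{\mes(\mathcal W)}\int_{\mathcal W}\dist\big(\Delta(w)y,\,V_y+\C^{S_y}\big)^2\,dw\le n^3\beta^6 .
\end{equation}

{\bf Choice of rich vectors.} We choose rich vectors $y_1,\dots,y_m$ in turn. We require that, for each $t\le m$, each unit vector $\alpha$ and each $S\subset U$ with $|S|\le mk\ell$,
\begin{equation}\label{eq:indep}
\dist\big(C(\alpha)y_t,\ \C^S+\operatorname{span}\{C_jy_s:j\le d,\ s<t\}\big)\ge n^{-5d^2-3}.
\end{equation}
To see that this is possible, fix $\alpha$ and $S$, and let $\Pi'$ project onto the orthogonal complement of the subspace in \eqref{eq:indep}. That subspace has dimension $o(n)$. By \eqref{eq:rank} and Fact \ref{fact:select}, some $m'=\lfloor c_1n/2\rfloor$ columns of $\Pi'C(\alpha)$ have least singular value at least $n^{-5d^2-1}$. Once the other coordinates of $y$ are fixed, at most one integer choice of these $m'$ coordinates gives $\|\Pi'C(\alpha)y\|\le n^{-5d^2-2}$. So this inequality has probability at most $2^{-m'}$. There are $e^{o(n)}$ sets $S$, and a net of polynomial size handles $\alpha$. Hence a random $y$ violates \eqref{eq:indep} with probability at most $e^{-cn}$, and some rich $y$ satisfies it.

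Put $S=\bigcup_tS_{y_t}$. Let $\mathcal Y$ be the matrix with the $2km$ columns $(C_jy_t)_{U\setminus S}$, where $j=2,4,\dots,d$ and $t\le m$. By \eqref{eq:indep} and the base-times-height formula,
\begin{equation}\label{eq:volume}
\prod_s\sigma_s(\mathcal Y)\ge n^{-O(m)},\qquad\text{while}\quad\|\mathcal Y\|\le n^{O(1)} .
\end{equation}

{\bf Passing to infinity.} Let $\Pi$ project onto the orthogonal complement of $\C^S+\sum_tV_{y_t}$. Let $Y$ have columns $y_1,\dots,y_m$, and put $\Phi(w)=\Pi\Delta(w)Y$. By \eqref{eq:lowdim} and Markov's inequality, $\|\Phi(w)\|\le\beta^2$ on at least half of $\mathcal W$. This set contains $2n+1$ points that are $n^{-7}$-separated.

Let $K$ be a large constant and let $|w_*|=n^K$. Let the columns of $P$ and $Q$ be the top $m_0$ left and right singular vectors of $\Phi(w_*)$. As in the proof of Lemma \ref{lem:dense},
$$q(w)=\det(A-w)^2\det(P^*\Phi(w)Q)$$
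is a polynomial of degree at most $2n$. At the separated points, $|q|\le n^{O(n)}\beta^{2m_0}$. Lagrange interpolation gives $|q(w_*)|\le n^{O(Kn)}\beta^{2m_0}$. Since $|\det(A-w_*)|\ge1$, we conclude that
$$\sigma_{m_0}(\Phi(w_*))\le e^{O(Kn^{\gamma/2}\log n)}\beta^2\le\beta .$$

Apply this at the $d+1$ solutions $w_0,\dots,w_d$ of $w^{d+1}=n^{K(d+1)}$. For $j\le d$, the Laurent expansion of $\Delta$ gives
$$\Pi C_jY=-\frac1{d+1}\sum_{s=0}^dw_s^{j+1}\Phi(w_s)+O(n^{2d+2-K}).$$
So all the vectors $\Pi C_jy_t$ lie within $O(n^{2d+2-K})$ of one subspace of dimension at most $(d+1)m_0$. Adding back the spaces $V_{y_t}$, we find that $\mathcal Y$ is within $n^{O(1)-K}$ of a matrix of rank at most $km+(d+1)m_0\le3km/2$. Therefore
$$\prod_s\sigma_s(\mathcal Y)\le n^{O(m)-Kkm/2},$$
where the implied constant does not depend on $K$. For large $K$ this contradicts \eqref{eq:volume}.
\end{proof}

\section{Proof of the elliptic law, Theorems \ref{thm:as}, \ref{thm:lind} and \ref{thm:univ}}\label{sec:main}

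We use Girko's Hermitization in the form of the replacement principle of \cite{TV}. Let $X_n,Y_n,F_n,F_n'$ be as in Theorem \ref{thm:univ}, and put $M=\frac1{\sqrt n}(X_n+F_n)$ and $M'=\frac1{\sqrt n}(Y_n+F_n')$. Write $\nu_W$ for the empirical measure of the singular values of $W$.

\subsection*{Replacement}
The next lemma is a Lindeberg-type comparison, as in \cite{Ch,NO}. It shows that the second moments not matched in Theorem \ref{thm:univ} have no effect.

\begin{lemma}\label{lem:replace}
For fixed $z\in\C$ and continuous $f$ with compact support, $\int f\,d\nu_{M-z}-\int f\,d\nu_{M'-z}\to0$ almost surely.
\end{lemma}

\begin{proof}
Fix $\zeta\in\C\setminus\R$. For a matrix $X$ put $W=\frac1{\sqrt n}(X+F_n)-z$ and
$$\mathcal G=\begin{pmatrix}-\zeta&W\\W^*&-\zeta\end{pmatrix}^{-1},\qquad\phi(X)=\frac1n\tr\mathcal G .$$
A perturbation of $W$ of rank $r$ changes $\phi$ by $O(r/n)$. So we may assume $F_n'=F_n$. Exposing one row and column at a time, Azuma's inequality gives $\phi(X_n)-\E\phi(X_n)\to0$ almost surely, and likewise for $Y_n$. The functions $(s-\zeta)^{-1}$ span a dense subspace of $C_0(\R)$, so it remains to prove $\E\phi(X_n)-\E\phi(Y_n)\to0$. Deleting the diagonals changes these expectations by $O(n^{-1/2})$. We may thus take $X_n$ and $Y_n$ independent, with zero diagonals.

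Let $Z=X_n\cos t+Y_n\sin t$. For $e=\{i,j\}$, view the corresponding pairs of entries as vectors $X_e,Y_e\in\R^4$, with covariance matrices $\Sigma_e,\Sigma_e'$. The second and third derivatives of $\phi$ in these four variables are $O(n^{-2})$ and $O(n^{-5/2})$. We have
$$\frac d{dt}\E\phi(Z)=\sum_e\E\,\nabla_e\phi(Z)\cdot(Y_e\cos t-X_e\sin t).$$
Expand $\nabla_e\phi$ to first order about $Z_e=0$ and use independence. Then move the argument of the Hessian back to $Z$, at a cost of $O(n^{-5/2})$ for each $e$. With $b_e=\|X_e\|+\|Y_e\|$, the derivative becomes
$$\sin t\cos t\sum_e\E\tr\big[\nabla_e^2\phi(Z)(\Sigma_e'-\Sigma_e)\big]+O\Big(n^{-1/2}+n^{-2}\sum_e\E\,b_e^2\min\{1,b_e/\sqrt n\}\Big).$$
The error is $o(1)$ by Lindeberg's condition.

In the direction that adds $a$ to entry $(i,j)$ and $b$ to entry $(j,i)$, the Hessian equals $2n^{-2}\tr(\mathcal G^2E\mathcal GE)$. Here $E=E'+E'^*$ and $E'=a\,e_ie_{j+n}^\T+\bar b\,e_{i+n}e_j^\T$. The terms containing one $E'$ and one $E'^*$ have coefficients $|a|^2$, $|b|^2$, $ab$ or $\overline{ab}$. These moments match up to $o(1)$, so their total contribution is $o(1)$. Every other term is a multiple of $(\mathcal G^2)_{pq}\mathcal G_{p'q'}$, where $\{p,q\}\equiv\{p',q'\}\equiv\{i,j\}$ modulo $n$. Summed over $e$, these contribute $O(n^{-2}\|\mathcal G^2\|_2\|\mathcal G\|_2)=O(1/n)$. Integrating over $0\le t\le\pi/2$ finishes the proof.
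\end{proof}

\subsection*{Proof of Theorem \ref{thm:univ}}
Put $U_M(z)=\frac1n\log|\det(M-z)|$. For $0<\eta<1$,
\begin{equation}\label{eq:split}
U_M(z)=\int\log\max\{s,\eta\}\,d\nu_{M-z}(s)-\frac1nL(M-z,\eta).
\end{equation}
The quantities $\|M\|_2^2/n$ and $\|M'\|_2^2/n$ are bounded in probability. Under {\bf C0} they are bounded almost surely, by the law of large numbers. So Lemma \ref{lem:replace} extends to $f(s)=\log\max\{s,\eta\}$, in the corresponding mode of convergence. By Weyl's inequality the ESDs are tight in the same sense, and
\begin{equation}\label{eq:L2}
\int_{|z|\le R}U_M(z)^2\,dz\le C_R\int(1+|\lambda|^2)\,d\mu_M(\lambda)\le C_R\Big(1+\frac{\|M\|_2^2}n\Big).
\end{equation}

Theorem \ref{thm:small} and \eqref{eq:split} show that $U_M(z)-U_{M'}(z)\to0$ in probability when $z$ is uniform on $\{|z|\le R\}$. By \eqref{eq:L2}, the $L^1$ norm of $U_M-U_{M'}$ on this disc tends to zero in probability. Since $R$ is arbitrary and $2\pi\mu_M$ is the distributional Laplacian of $U_M$, the first assertion follows.

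Now assume {\bf C0}. We use \cite[Lemma 7.6]{NO}, which holds for all atom variables. It provides $c_0>0$ and $0<\gamma_0<1$ such that, for any deterministic sequence $A_n$, almost surely for large $n$,
$$\sigma_{n-j}(n^{-1/2}X_n+A_n)\ge c_0j/n\qquad\text{for all }n^{1-\gamma_0}\le j\le n-1 .$$
Apply Theorem \ref{thm:summable} with $B=2$ and $\gamma=\gamma_0/2$. By the Borel--Cantelli lemma, almost surely $\mes(\mathcal Z_n)\le n^{-2}$ for large $n$. On this event, almost every $z$ lies in only finitely many $\mathcal Z_n$. By Fubini's theorem, almost surely, for almost every $|z|\le R$ and every $\eta<1$,
\begin{equation}\label{eq:asUI}
\limsup_n\frac1nL(M-z,\eta)\le\limsup_n\Big(2n^{\gamma-\gamma_0}+\frac1n\sum_{j\ge1}\log^+\frac{\eta n}{c_0j}\Big)\le\frac\eta{c_0}.
\end{equation}
The same holds for $M'$. By \eqref{eq:split}, almost surely $U_M-U_{M'}\to0$ almost everywhere, and by \eqref{eq:L2} also locally in $L^1$. This proves the second assertion. \qed

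\subsection*{Proof of Theorems \ref{thm:as} and \ref{thm:lind}}
Let $Y_n^0$ be a real Gaussian matrix satisfying {\bf C0} with correlation $|\rho|$. The ESD of $Y_n^0/\sqrt n$ tends almost surely to $\mu_{|\rho|}$. This is the real case of Theorem \ref{thm:NO} if $|\rho|<1$, and the semi-circular law if $|\rho|=1$. Since {\bf C0} implies {\bf C1}, both theorems follow from Theorem \ref{thm:univ} with $Y_n=e^{\frac{\sqrt{-1}}2\arg\rho}\,Y_n^0$ and $F_n'=0$. \qed

\subsection*{Proof of the corollaries}
If $np_n\to\infty$, the entries $\delta_{ij}x_{ij}/\sqrt{p_n}$ satisfy the hypotheses of Theorem \ref{thm:lind}, because $\E|\xi_l|^2\one_{\{|\xi_l|>h\sqrt{np_n}\}}\to0$ for $l=1,2$. If $np_n$ is bounded along a subsequence, then the expected proportion of zero rows is bounded below. So is the expected mass of the ESD at the origin, whereas $\mu_\rho$ has no atom. This proves Corollary \ref{cor:sparse}.

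For Corollary \ref{cor:brown}, Theorem \ref{thm:univ} lets us take $X_n$ to be the stated linear combination with $s_1,s_2$ replaced by independent GUE matrices. This satisfies {\bf C0} with correlation $\rho$. By almost sure asymptotic freeness \cite[Section 5.4]{AGZ}, $M$ converges in $*$-moments to the operator $x$ in the corollary. Hence $\nu_{M-z}$ converges to the spectral distribution $\nu_z$ of $|x-z|$. By \eqref{eq:split} and \eqref{eq:asUI}, almost surely $U_M(z)\to\int\log s\,d\nu_z(s)$ for almost every $z$, and by \eqref{eq:L2} locally in $L^1$. The Laplacian of the limit is, by definition, $2\pi$ times the Brown measure of $x$. \qed

\appendix
\section{Proof of Lemmas \ref{lem:esseen} and \ref{lem:halasz}}

By scaling, take $s=1$. All vectors involved lie in a finite-dimensional space, which we regard as real. Let $g$ be a standard Gaussian vector in it. For any random vector $V$,
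\begin{equation}\label{eq:fourier}
\P(\|V\|\le1)\le2\,\E e^{-\|V\|^2/2}=2\,\E_g\E_Ve^{\sqrt{-1}\langle g,V\rangle}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:esseen}]
Put $T=\sum_j\E\min\{\|\tilde Y_j\|^2,1\}$. By \eqref{eq:fourier} and the inequality $u\le e^{-(1-u^2)/2}$, the probability is at most
$$2\,\E_g\exp\Big(-\frac12\sum_j\E\big(1-\cos\langle g,\tilde Y_j\rangle\big)\Big)=2\,\E_g\exp\Big(-\frac T2\int\frac{1-\cos\langle g,v\rangle}{\min\{\|v\|^2,1\}}\,d\pi(v)\Big),$$
where $\pi$ is a probability measure on nonzero vectors. By Jensen's inequality it suffices to treat a point mass at a vector of norm $a>0$. The expectation is then at most
$$\E\exp\Big(-cT\max\{1,a^2\}\dist\big(g_1,\tfrac{2\pi}a\Z\big)^2\Big),$$
with $g_1$ standard normal. The integrand is periodic, and its integral over one period is $O(T^{-1/2}/\max\{1,a\})$. The maxima of the normal density on the successive periods have sum $O(\max\{1,a\})$. This gives the bound $O(T^{-1/2})$.
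\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:halasz}]
The characteristic function of $x_j$ is $\cos^2(t/2)\in[0,1]$. In \eqref{eq:fourier}, discard the factors outside the $\ell$ tuples and apply H\"older's inequality. For one of the tuples, say $I$, the probability is at most
$$2\,\E_g\prod_{j\in I}\cos^{2\ell}\frac{\langle g,f_j\rangle}2=2\,\E\exp\Big(-\frac12\Big\|\sum_{j\in I}S_jf_j\Big\|^2\Big),$$
where the $S_j$ are independent sums of $\ell$ copies of $x_1$. All $S_j$ vanish with probability $\big(4^{-\ell}\binom{2\ell}\ell\big)^k\le\ell^{-k/2}$. Otherwise the norm is at least $\sigma$.
\end{proof}

\end{document}
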